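\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniqueness class and absence of Tychonoff solutions]{On the uniqueness class for the heat equation and the absence of Tychonoff solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that uniqueness for a uniformly parabolic Cauchy problem can hold without any condition at infinity. In every dimension $n\ge2$ we construct an equation in divergence form for which this happens. Its coefficients are arbitrarily close to those of the heat equation and H\"older continuous in space of every order less than one. For Lipschitz coefficients this is impossible. Furthermore, every growth function, however large, defines a uniqueness class for the heat equation on some planar graph of bounded degree and linear volume growth.
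\end{abstract}

\maketitle

\section*{Introduction}

In 1935 Tychonoff \cite{Tyc} found a nonzero smooth solution to the heat equation on the real line with initial value $0$. We call such functions Tychonoff solutions. One year later T\"acklind \cite{Tac} determined how fast they have to grow. If $f(r)/r$ is increasing, then the bound $|u|\le e^{f(|x|)}$ excludes Tychonoff solutions if and only if
\begin{equation}\label{T}
\int_1^\infty\frac{r}{f(r)}\,dr=\infty.\tag{T}
\end{equation}
The sufficiency of such conditions turned out to be very robust. It extends to uniformly parabolic equations with measurable coefficients, see Aronson \cite{Aro}, Oleinik/Radkevich \cite{OR} and Ishige/Murata \cite{IM}. Grigor'yan \cite{Gri86,Gri99} proved an $L^2$ version on every complete Riemannian manifold and derived from it his volume test for stochastic completeness.

On graphs the threshold is different. Huang \cite{Hua} obtained a uniqueness class with $f(r)=\alpha r\log r$ for small $\alpha$, and he constructed a Tychonoff solution on $\Z$ which shows that this order is correct. Huang/Keller/Schmidt \cite{HKS} recovered condition \eqref{T} for globally local graphs, whose jump size decays at infinity, and they showed by an example that such a hypothesis is needed in general. They also proved the volume test for graphs and asked whether it holds for all jump processes. This was recently answered in the affirmative by Ding/Huang/Liu/Zhou \cite{DHLZ}.

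The two halves of the theory of uniqueness classes are not on the same footing. The uniqueness theorems apply to whole families of operators, while the examples which show their sharpness live on special spaces where one can separate variables. For a given operator it is therefore not clear whether the known class is anywhere near the true one. Of course, the class can be enlarged by letting the coefficients degenerate or by adding a strong inward drift. For uniformly parabolic equations and for graphs of bounded degree, however, it is natural to expect that the thresholds of $\R$ and $\Z$ persist, and all the more that some growth condition is always needed.

In this paper we show that these expectations are wrong. Firstly, we construct a uniformly parabolic equation on $\R^n$, $n\ge2$, which has no Tychonoff solution at all. Its coefficients miss the Lipschitz condition in space only by the square of a logarithm. Secondly, we show that for smooth coefficients, and for the standard Laplacian on graphs of degree at most four, Tychonoff solutions exist but may be forced to exceed any prescribed growth. To our knowledge these are the first examples of either kind.

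The proof in $\R^n$ is by duality. We exploit that, far away, the heat from a very weak source outweighs the heat from a strong source which is switched on later. The latter can then be absorbed by a small change of the coefficients, and it remains to confine the heat from the weak source to a ball. For this we use the method of exchanging modes in thin layers. It is due to Pli\'s \cite{Pli}, and it was developed further by Miller \cite{Mil}, Meshkov \cite{Mes}, Mandache \cite{Man} and Filonov \cite{Fil}. We carry it out in self-similar variables, alternating between oscillation in the angle and oscillation in time. On graphs the mechanism is different. We let a short route compete with a longer route which contains many more geodesics.

In summary, the known uniqueness classes describe the worst case, and the uniqueness class of an individual operator can be arbitrarily larger. Our examples on graphs are autonomous, whereas our coefficients in $\R^n$ depend on time. We do not know whether Theorem~\ref{thm:main} holds with coefficients that are independent of time.

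\section{Set-up and main result}

Let $n\ge2$ and let $B_r$ be the open ball of radius $r$ about $0$ in $\R^n$. A \emph{coefficient field} is a measurable map $A$ from $[0,1]\times\R^n$ to the real symmetric matrices with $|A-I|\le1/2$ in operator norm. We consider the equation
\[
\partial_tu=\dv(A\nabla u).
\]
A function $u$ is a \emph{null solution} in an open set $\Omega\subseteq\R^n$ if $u$ and $\nabla u$ belong to $L^2((0,1)\times\Omega')$ for every compact $\Omega'\subseteq\Omega$ and
\begin{equation}\label{weak}
\int_0^1\!\!\int_\Omega(-u\,\partial_t\eta+A\nabla u\cdot\nabla\eta)\,dx\,dt=0,\qquad\eta\in C_c^\infty([0,1)\times\Omega).
\end{equation}
Since $\eta$ need not vanish at $t=0$, these are the usual weak solutions with initial value $0$. Nothing is assumed at infinity. We let
\[
\omega(r)=r\log^2(e+1/r),\qquad r>0.
\]

\begin{theorem}[Uniqueness without growth condition]\label{thm:main}
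Let $n\ge2$ and $\eps>0$. There is a continuous coefficient field $A$ for which $u=0$ is the only null solution in $\R^n$. It satisfies $|A-I|\le\eps$, it converges to $I$ uniformly in $t$ as $|x|\to\infty$, and
\[
|A(t,x)-A(t,y)|\le C\omega(|x-y|),\qquad t\in[0,1],\ x\ne y,
\]
where $C$ depends only on $n$.
\end{theorem}

\begin{remark}
By linearity, any two weak solutions on $[0,1]\times\R^n$ with the same initial value coincide. The time interval is part of the statement, and we claim nothing about solutions which cease to exist before time $1$. If $A$ is continued periodically in time, then applying the theorem in each period gives uniqueness on $[0,\infty)\times\R^n$.
\end{remark}

For smooth coefficients we can reach every given growth.

\begin{theorem}[Large uniqueness classes]\label{thm:smooth}
Let $n\ge2$, $\eps>0$ and let $f:(0,\infty)\to(0,\infty)$ be increasing. There is a coefficient field $A\in C^\infty([0,1]\times\R^n)$ with $|A-I|\le\eps$ for which $u=0$ is the only null solution in $\R^n$ with
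\[
\int_0^1\!\!\int_{B_r}u^2\,dx\,dt\le e^{f(r)},\qquad r>0.
\]
\end{theorem}

We now turn to graphs. Let $X$ be an infinite, connected, locally finite graph with combinatorial distance $d$, a reference vertex $o$ and the standard Laplacian
\[
\mathcal Lu(x)=\sum_{y\sim x}(u(x)-u(y)).
\]
A \emph{solution to the heat equation with initial value $0$} is a function $u:(0,T)\times X\to\R$ which is continuously differentiable in $t$, solves $\partial_tu=-\mathcal Lu$ and satisfies $u_t(x)\to0$ as $t\to0$ for every $x$.

\begin{theorem}[Large uniqueness classes on graphs]\label{thm:graph}
Let $f:(0,\infty)\to(0,\infty)$ be increasing. There is an infinite connected planar graph with degrees at most $4$ and $\sharp\{x\mid d(o,x)\le r\}\le10(r+1)$ which has the following property. If $0<T\le\infty$ and $u$ is a solution to the heat equation on $(0,T)\times X$ with initial value $0$ such that
\begin{equation}\label{GC}
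\int_0^T\sum_{d(o,x)\le r}|u_t(x)|^2\,dt\le e^{f(r)},\qquad r>0,\tag{GC}
\end{equation}
then $u=0$.
\end{theorem}

\begin{remark}
On this graph $d/2$ is an intrinsic metric, and its jump size is $1/2$ outside of every ball. With this metric the graph is not globally local in the sense of \cite{HKS} for any superlinear $f$. The results of \cite{Hua,HKS} then only reach the order $r\log r$.
\end{remark}

The next result shows that the growth conditions in the last two theorems cannot be dropped, and that $A$ in Theorem~\ref{thm:main} cannot be Lipschitz. Its proof adapts known arguments and is given in Section~\ref{sec:sharp}.

\begin{theorem}[Existence of Tychonoff solutions]\label{thm:exist}
\textup{(a)} Every coefficient field which is locally Lipschitz in $(t,x)$ admits a nonzero null solution in $\R^n$.

\textup{(b)} Every infinite, connected, locally finite graph admits a nonzero solution to the heat equation with initial value $0$.
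\end{theorem}

We use two standard facts about null solutions. The first is the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_0^1\!\!\int_{B_r}|\nabla u|^2\le C\int_0^1\!\!\int_{B_{r+1}}u^2.
\end{equation}
For the second, let $w,\nabla w,\ph\in L^2((0,1)\times\R^n)$ satisfy
\[
-\partial_tw-\dv(A\nabla w)=\ph,\qquad w(1,\cdot)=0,
\]
and let $w$ vanish for $x$ outside a compact subset of $\Omega$. Then $\partial_tw\in L^2(0,1;H^{-1})$, so $w$ can be inserted into \eqref{weak} by approximation. This gives
\begin{equation}\label{dual}
\int_0^1\!\!\int_\Omega u\ph=0\qquad\text{for every null solution $u$ in $\Omega$.}
\end{equation}

\section{Confinement of a multipole}

In this section we construct a compactly supported solution which agrees on a large ball with an explicit solution to the heat equation. The constants $c,C>0$ depend only on $n$. We write $x=r\theta$ with $\theta$ in the unit sphere, and we denote the gradient and the Laplacian of the sphere by $\nabla_S$ and $\Delta_S$. Spherical harmonics of degree $j$ have the eigenvalue $\lambda(j)=j(j+n-2)$.

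Errors of the form $\dv F$ are absorbed into the coefficients by means of the symmetric matrix
\[
\Theta(F,G)=\frac{FG^T+GF^T}{|G|^2}-\frac{(F\cdot G)\,GG^T}{|G|^4},\qquad F,G\in\R^n,\ G\ne0.
\]
We also put $\Theta(0,0)=0$. This matrix is homogeneous of degree $0$ in the pair $(F,G)$, and it satisfies $\Theta(F,G)G=F$. For vector fields $F,G$ and any first order derivative $\partial$ we have
\begin{equation}\label{theta}
|\Theta(F,G)|\le3\frac{|F|}{|G|},\qquad|\partial\Theta(F,G)|\le C\Big(\frac{|\partial F|}{|G|}+\frac{|F||\partial G|}{|G|^2}\Big).
\end{equation}
Hence, we need solutions whose gradient does not vanish. They are built from the following two elementary lemmas.

\begin{lemma}[Zonal harmonics]\label{lem:zonal}
For every $j\ge2$ there is a real spherical harmonic $Z_j$ of degree $j$ with
\[
|Z_j|\le1,\qquad|\nabla_SZ_j|+|\nabla_S^2Z_j|\le Cj^2,\qquad Z_j^2+|\nabla_SZ_j|^2\ge cj^{-2(n-2)}.
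\]
\end{lemma}

\begin{proof}
Let $Z_j=y(\phi)$ be the zonal harmonic with $y(0)=1$, where $\phi$ is the polar angle, and let $\lambda=\lambda(j)$. Then $y''+(n-2)y'\cot\phi+\lambda y=0$. As $y(\pi-\phi)=\pm y(\phi)$, it suffices to consider $\phi\le\pi/2$. The function $E=y^2+(y')^2/\lambda$ satisfies $E'=-2(n-2)(y')^2\cot\phi/\lambda$. So $E$ is nonincreasing and $E\sin^{2(n-2)}\phi$ is nondecreasing. The first fact gives $E\le1$ and thus $y\ge1/2$ for $\phi\le1/(2\sqrt\lambda)$. The second one then gives $E\ge cj^{-2(n-2)}$. The bounds on the derivatives follow from Bernstein's inequality on great circles.
\end{proof}

\begin{lemma}[Riccati equation]\label{lem:riccati}
Let $\mu$ be a complex $C^1$ function on a compact interval. Let $E>0$ be a constant with $E\le\re\mu$ and $|\mu'|<E\re\mu$. Then $\gamma'=\gamma^2-\mu^2$ has a solution on this interval with $|\gamma-\mu|\le E$, which is real if $\mu$ is real.
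\end{lemma}

\begin{proof}
Solve from right to left with $\gamma=\mu$ at the right endpoint. The difference $e=\gamma-\mu$ satisfies $e'=2\mu e+e^2-\mu'$. At a point with $|e|=E$ we get $\frac12(|e|^2)'\ge2E^2\re\mu-E^3-E|\mu'|>0$. Hence, $|e|$ cannot reach $E$ as we move to the left.
\end{proof}

For a large even integer $N$ we put
\[
L=N^{5/2},\qquad M=(N+2)^4,\qquad\nu=-(M+n)/2.
\]
The property of these numbers that matters later is $M\log L=o(L^2)$.

\begin{lemma}[Confined multipole]\label{lem:confined}
If $N$ is large enough, then there are a $C^1$ function $U$ and a continuous field of symmetric matrices $K$ on $(0,\infty)\times\R^n$ with the following properties.
\begin{itemize}
\item[(a)] $\partial_sU=\dv(K\nabla U)$ in the weak sense.
\item[(b)] We have $|U|\le2L^Ms^\nu$ everywhere, $U=0$ for $r\ge2L\sqrt s$, and
\[
U(s,x)=s^{-M-n/2}r^Me^{-r^2/4s}Z_M(\theta)\qquad\text{for }r\le L\sqrt s.
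\]
\item[(c)] We have $K=I$ unless $L\sqrt s\le r\le2L\sqrt s$, and $|K-I|\le C/N$. If $L\sqrt s\ge1/4$, then $|K(s,x)-K(s,y)|\le C\omega(|x-y|)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Separation of variables.} Let $\rho=r/\sqrt s$ and $z=\log\rho$. For a function $a$ of $z$ put
\[
K_0=\theta\theta^T+a(z)(I-\theta\theta^T),\qquad P(z)=\frac{n-2}2+\frac{\rho^2}4.
\]
If $-\Delta_SY=\lambda Y$ and $\tau\in\R$, then
\begin{multline}\label{sep}
(\partial_s-\dv K_0\nabla)\big(s^{\nu+i\tau}g(z)Y\big)\\
=-s^{\nu+i\tau}r^{-2}\big(g''+2Pg'-(a\lambda+(\nu+i\tau)\rho^2)g\big)Y.
\end{multline}
For $g'=-(P+\gamma)g$ the right hand side vanishes provided that
\[
\gamma'=\gamma^2-\mu^2,\qquad\text{where }\mu^2=q+a\lambda+i\tau\rho^2\text{ and }q=P^2+P'+\nu\rho^2.
\]

\emph{Step 2: Layers and modes.} For $k\ge N$ let $h_k=1/(k\log^2k)$. Put $z_N=\log L$, $z_{k+1}=z_k+h_k$ and $z_\infty=\lim z_k$. For large $N$ we have $z_\infty\le\log(2L)$. Since $M=o(L^2)$, it follows that
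\[
cN^{10}\le q\le CN^{10}\quad\text{and}\quad|q'|\le Cq\qquad\text{on }[z_N,z_\infty].
\]
Divide the layer $I_k=[z_k,z_{k+1}]$ into five consecutive intervals $I_k^1,\dots,I_k^5$ of equal length, and let $I_k^*=I_k^2\cup\dots\cup I_k^5$. Define
\[
Y_N=Z_M,\qquad Y_k=Z_{k^4}\ \text{ for even }k>N,\qquad Y_k=\theta_1+i\theta_2\ \text{ for odd }k,
\]
and let $\lambda_k$ be the eigenvalue of $Y_k$. Put
\[
a_k=\frac{\lambda((k+2)^4)}{\lambda_k}\ \text{ for even }k,\qquad a_k=\frac{\lambda((k-1)^4)}{\lambda_{k+1}}\ \text{ for odd }k.
\]
Then $a_N=1$ and $|a_k-1|\le C/k$. We let $a=1$ outside $(z_{N+1},z_\infty)$ and $a=a_k$ on $I_k^*$. On $I_k^1$, $k>N$, we let $a$ pass smoothly and monotonically from $a_{k-1}$ to $a_k$ with $|a'|\le C\log^2k$.

Let $J_N=I_N$ and $J_k=I_{k-1}\cup I_k$ for $k>N$. On $J_k$ we define $\mu_k$ as the principal square root of $q+a\lambda_k+i\tau_k\rho^2$. Here $\tau_k=0$ for even $k$. For odd $k$ we choose $\tau_k>0$ such that $\im\mu_k(z_k)=k^4$, that is,
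\[
\tau_k\rho^2=2k^4(q+a\lambda_k+k^8)^{1/2}\qquad\text{at }z_k.
\]
Thus, $ck^8\le\tau_k\rho^2\le Ck^9$ on $J_k$ for odd $k$. For all $k$ we obtain
\[
0\le\im\mu_k\le\re\mu_k,\qquad ck^4\le\re\mu_k\le Ck^5,\qquad|\mu_k'|\le C(\log^2k)\re\mu_k.
\]
For $k>N$, Lemma~\ref{lem:riccati} provides solutions of $\gamma_k'=\gamma_k^2-\mu_k^2$ on $J_k$ with
\begin{equation}\label{wkb}
|\gamma_k-\mu_k|\le C\log^2k.
\end{equation}
Let $g_k\ne0$ solve $g_k'=-(P+\gamma_k)g_k$ on $J_k$, with $g_k$ real for even $k$. Its normalization is fixed below.

For $k=N$ we take $g_N=\rho^Me^{-\rho^2/4}$ on $(-\infty,z_{N+1}]$, where $a=1$. Then $s^\nu g_NY_N$ is the function displayed in (b), and it solves the heat equation. In this case $\gamma_N=\rho^2/4-M-(n-2)/2$ and $\mu_N^2=\gamma_N^2-\rho^2/2$. So \eqref{wkb} holds on $J_N$ as well.

\emph{Step 3: Comparison of the decay rates.} We have $(\re\mu_k)^2=q+V_k$ with $V_k=a\lambda_k+(\im\mu_k)^2$. Let $k$ be odd and $b=\im\mu_k$. Logarithmic differentiation of $2b(q+a\lambda_k+b^2)^{1/2}=\tau_k\rho^2$ gives
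\[
\frac{b'}b\Big(1+\frac{b^2}{(\re\mu_k)^2}\Big)=2-\frac{q'+a'\lambda_k}{2(\re\mu_k)^2}.
\]
The right hand side is bounded by $C$, because $\lambda_k=n-1$ and $(\re\mu_k)^2\ge\max\{q,ck^8\}$. Hence, $V_k=k^8(1+O(h_k))$ on $J_k$ for odd $k$. By the choice of $a_k$ we get on $I_k^*$
\begin{align*}
V_k&=(k+2)^8+O(k^4),&V_{k+1}&=(k+1)^8(1+O(h_k))&&\text{if $k$ is even},\\
V_k&=k^8(1+O(h_k)),&V_{k+1}&=(k-1)^8+O(k^4)&&\text{if $k$ is odd}.
\end{align*}
As $h_k=o(1/k)$, in both cases $V_k-V_{k+1}\ge k^7$ if $N$ is large. We divide by $\re\mu_k+\re\mu_{k+1}\le Ck^5$ and use \eqref{wkb} to obtain
\[
\big(\log|g_{k+1}/g_k|\big)'=\re\gamma_k-\re\gamma_{k+1}\ge ck^2\qquad\text{on }I_k^*.
\]
We normalize inductively such that $|g_{k+1}|=|g_k|$ at the common endpoint $y_k$ of $I_k^3$ and $I_k^4$. Since $ck^2h_k/5\ge\sqrt k$ for large $N$,
\begin{equation}\label{dominate}
|g_{k+1}|\le e^{-\sqrt k}|g_k|\ \text{ on }I_k^2,\qquad|g_k|\le e^{-\sqrt k}|g_{k+1}|\ \text{ on }I_k^5.
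\end{equation}

\emph{Step 4: Gluing.} For $k>N$ let $\chi_k$ be a smooth function of $z$ which rises from $0$ to $1$ in the interior of $I_{k-1}^2$, falls back to $0$ in the interior of $I_k^5$, and is constant on the remaining intervals. Let $\chi_N$ equal $1$ to the left of $I_N^5$ and fall to $0$ in the same way. The first three derivatives of $\chi_k$ can be taken to be at most $k^C$. Put
\[
U=\sum_{k\ge N}\chi_k(z)\re\big(s^{\nu+i\tau_k}g_k(z)Y_k(\theta)\big).
\]
At most two terms are nonzero at each point, and $U=0$ for $z\ge z_\infty$.

Consider the continuous function on $[z_N,z_\infty)$ which equals $|g_N|$ up to $y_N$ and $|g_k|$ on $[y_{k-1},y_k]$. It dominates every $\chi_k|g_k|$. Its value at $z_N$ is at most $L^M$, and its logarithmic derivative on $I_k$ is at most $-ck^4$. This proves (b). It also shows that the size of $U$ on $I_k$ decays faster than any power of $k$, locally uniformly in $s$. Differentiation only costs a factor $k^C$. So $U$ is $C^1$, and $U$ and $\nabla U$ vanish for $z=z_\infty$.

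By \eqref{sep} we have $\partial_sU-\dv(K_0\nabla U)=\dv F$ for $z<z_\infty$, where
\[
F=\sum_{k\ge N}\frac1{r\lambda_k}\re\Big(s^{\nu+i\tau_k}\big(\chi_k''g_k+2\chi_k'g_k'+2P\chi_k'g_k\big)\nabla_SY_k\Big).
\]
This field vanishes unless $z$ belongs to one of the intervals $I_k^2$ or $I_k^5$.

\emph{Step 5: Absorbing the error.} We claim that on $J_k$
\begin{equation}\label{grad}
\big|r\nabla\re(s^{i\tau_k}g_kY_k)\big|\ge k^{-C}|g_k|.
\end{equation}
For even $k$ this follows from $|g_k'|\ge|g_k|$ and Lemma~\ref{lem:zonal}. Let $k$ be odd. After a rotation in the $(\theta_1,\theta_2)$-plane we may assume that $s^{i\tau_k}g_k>0$ at the point under consideration. Write $P+\gamma_k=\alpha+i\beta$. By \eqref{wkb} we have $\alpha\ge1$ and $|\beta|\le2\alpha$. The tangential part of the vector in \eqref{grad} has length $|g_k|(1-\theta_1^2)^{1/2}$, and the radial part has length $|g_k||\alpha\theta_1-\beta\theta_2|$. If $1-\theta_1^2<1/16$, then $|\theta_1|\ge3/4$ and $|\theta_2|\le1/4$. So one of the two lengths is at least $|g_k|/4$, which proves the claim.

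Let $g_*=g_k$ on $I_k^2$ and $g_*=g_{k+1}$ on $I_k^5$. The cut-off belonging to $g_*$ equals $1$ there. By \eqref{dominate} and \eqref{grad} we have on these intervals
\[
|rs^{-\nu}\nabla U|\ge k^{-C}|g_*|,\qquad|rs^{-\nu}F|\le k^Ce^{-\sqrt k}|g_*|.
\]
Moreover, the first derivatives of these two fields in $z$ and $\theta$ are bounded by $k^C|g_*|$ and $k^Ce^{-\sqrt k}|g_*|$, respectively. By \eqref{theta}, the matrix $\Theta(F,\nabla U)$ and its first derivatives in $z$ and $\theta$ are at most $k^Ce^{-\sqrt k}\le1/k$ on $I_k$. We define
\[
K=K_0+\Theta(F,\nabla U).
\]
Then $K\nabla U=K_0\nabla U+F$. So the equation in (a) holds classically for $z\ne z_\infty$. Furthermore,
\begin{equation}\label{Kbounds}
|K-I|\le C/k,\qquad|\partial_zK|+|\nabla_SK|\le C\log^2k\qquad\text{on }I_k.
\end{equation}
In particular, $K$ is continuous. As $U$ and $K\nabla U$ are continuous and vanish for $z=z_\infty$, the equation holds weakly across this hypersurface.

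\emph{Step 6: Modulus of continuity.} Fix $s$ and take two points at distance $\delta$ in the cylinder with coordinates $(z,\theta)$. If $\delta\ge1/N$, then the values of $K$ differ by at most $C/N\le C\delta$. Otherwise let $k=\lceil1/\delta\rceil$. By \eqref{Kbounds}, $K$ has Lipschitz constant $C\log^2k$ on $\{z\le z_k\}$, and it is within $C/k$ of $I$ on $\{z\ge z_k\}$. So the values differ by at most $C\delta\log^2k+C/k\le C\omega(\delta)$. If $L\sqrt s\ge1/4$, then $K=I$ for $r<1/4$, while the map $x\mapsto(z,\theta)$ has derivative at most $C$ for $r\ge1/8$. This gives (c).
\end{proof}

\section{Duality and uniqueness class}

In view of \eqref{dual} we would like to solve the adjoint equation with a given source $\ph$ and with compact support in space. For $\ph\ge0$ this is ruled out by the strong maximum principle. The next lemma shows that it becomes possible after a small change of the coefficients and of the source. It is essential that the change of the source is supported in a ball which is chosen in advance.

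\begin{lemma}[Main technical lemma]\label{lem:main}
Let $A$ be a continuous coefficient field which equals $I$ outside $Q=[0,T]\times\overline{B_R}$, where $0<T<1$ and $R\ge1$. Let $\ph\in C_c^\infty((0,T)\times B_R)$, $\kappa\ge1$ and $\eps>0$. Then there are a continuous field of symmetric matrices $D$ and a function $w$, both with compact support in $[0,1)\times\R^n$, such that the following holds.
\begin{itemize}
\item[(a)] $D$ vanishes near $Q$ and for $|x|<\kappa/4$. Moreover, $|D|\le\eps$ and $|D(t,x)-D(t,y)|\le C_0\omega(|x-y|)$, where $C_0$ depends only on $n$.
\item[(b)] We have $w,\nabla w\in L^2$ and
\[
-\partial_tw-\dv((A+D)\nabla w)=\ph+\psi,
\]
where $|\psi|\le\eps$ and $\psi=0$ for $|x|>\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T'=(1+T)/2$ and $\delta=T'-T$. We pass to the reversed time $s=T'-t\le T'$ without renaming the functions. Then $A-I$ and $\ph$ are supported in $\{s\ge\delta,\ r\le R\}$, and the adjoint equation runs forward in $s$. In this proof $c,C$ may depend on the data but not on $N$, and $N$ is taken sufficiently large. Let $U,K$ be as in Lemma~\ref{lem:confined} and put $W=L^{-4M}U$.

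\emph{Step 1: The weak source.} Let $s_0=\kappa^2/(8L^2)$, so that $2s_0<\delta/2$. Choose a smooth function $\zeta$ of $s$ which rises from $0$ to $1$ on $[s_0,2s_0]$ with $|\zeta'|\le2/s_0$. Choose another one, $\tilde\zeta$, which rises from $0$ to $1$ on $[s_0/2,s_0]$. Put
\[
D_1=\tilde\zeta(K-I),\qquad\psi=\zeta'W.
\]
Then
\begin{equation}\label{launch}
\partial_s(\zeta W)-\dv((I+D_1)\nabla(\zeta W))=\psi.
\end{equation}
By Lemma~\ref{lem:confined}, $\psi$ vanishes for $r>2L\sqrt{2s_0}=\kappa$, and
\[
|\psi|\le4L^{-3M}s_0^{\nu-1}\le L^{-M}\le\eps.
\]
The field $D_1$ vanishes for $r<\max\{\kappa/4,L\sqrt s\}$, and $|D_1|\le\eps/2$. On the support of $\tilde\zeta$ we have $L\sqrt s\ge1/4$, so the modulus of continuity in Lemma~\ref{lem:confined}\,(c) applies to $D_1$.

\emph{Step 2: The later source.} On $\{s\ge\delta,\ r\le R\}$ the function $W$ is given by the explicit formula, so $|\nabla W|\le L^{-4M}C^M\le1$ there. Let $v$ be the finite energy solution of
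\begin{equation}\label{v}
\partial_sv-\dv(A\nabla v)=\ph+\dv((A-I)\nabla W)
\end{equation}
which vanishes for $s\le\delta$. The energy inequality gives $\|v(s,\cdot)\|_2\le C$. Since $v$ solves the heat equation for $r>R$, we get $|v|\le C$ for $r\ge R+1$.

Let $e$ be a unit vector and $\xi>0$. By the maximum principle for bounded solutions in the half space $\{x\cdot e>R+1\}$,
\[
|v(s,x)|\le C\exp\big(\xi^2(s-\delta)-\xi(x\cdot e-R-1)\big)
\]
holds there for $s>\delta$. Optimizing in $e$ and $\xi$ yields
\[
|v(s,x)|\le C\exp\Big(-\frac{(r-R-1)^2}{4(s-\delta)}\Big),\qquad r\ge R+1,\ s>\delta.
\]
Let $r_1=L\sqrt\delta/2$ and $\mathcal A=\{r_1\le r\le r_1+1\}$. By interior estimates, $v$ and its space derivatives up to order four are bounded on $\mathcal A$ by $C\vartheta(s)$, where $\vartheta$ is the nondecreasing function
\[
\vartheta(s)=\exp\Big(-\frac{(r_1-R-2)^2}{4(s-\delta)}\Big)\ \text{ for }s>\delta,\qquad\vartheta(s)=0\ \text{ for }s\le\delta.
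\]

\emph{Step 3: The weak source dominates.} For $s\ge\delta/2$ and $r\le r_1+1$ we have $r<L\sqrt s$. So there $K=I$ and
\[
W=\alpha Z_M(\theta),\qquad\alpha=L^{-4M}s^{-M-n/2}r^Me^{-r^2/4s}.
\]
Now let $x\in\mathcal A$ and $\delta\le s\le T'$. Then $\partial_r\log\alpha=M/r-r/(2s)\le-1$, and Lemma~\ref{lem:zonal} gives
\begin{equation}\label{Wbounds}
|\nabla W|\ge N^{-C}\alpha,\qquad|\nabla^2W|\le N^C\alpha.
\end{equation}
As $s\le1$, we have $\alpha\ge L^{-4M}e^{-(r_1+1)^2/4s}$ and $1/(s-\delta)\ge(1+\delta)/s$. Therefore,
\begin{equation}\label{small}
\frac\vartheta\alpha\le L^{4M}\exp\Big(\frac{(r_1+1)^2-(1+\delta)(r_1-R-2)^2}{4s}\Big)\le L^{4M}e^{-\delta r_1^2/8}\le e^{-cN^5}.
\end{equation}
In the last step we used $r_1^2=\delta N^5/4$ and $M\log L\le CN^4\log N$.

\emph{Step 4: Absorbing $v$.} Let $\mathcal A'=\{r_1+1/4\le r\le r_1+3/4\}$. Choose a smooth radial function $\chi$ which equals $1$ inside $\mathcal A'$ and $0$ outside, that is, which falls from $1$ to $0$ across $\mathcal A'$. Choose a smooth radial function $\sigma$ with support in $\mathcal A'$ and integral $1$. We take both with derivatives bounded independently of $N$. Put
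\begin{gather*}
E_0=-2\nabla\chi\cdot\nabla v-v\Delta\chi,\qquad\beta(s)=-\int_0^s\!\!\int_{\R^n}E_0,\\
E=E_0+\beta'\sigma-\beta\Delta\sigma,\qquad w=\zeta W+\chi v+\beta\sigma.
\end{gather*}
For each $s$ the function $E$ is supported in $\mathcal A'$ and has integral $0$. Let $\overline E$ be its mean over spheres. Then
\[
F=\Big(r^{1-n}\int_0^r\overline E(s,\varrho)\varrho^{n-1}\,d\varrho\Big)\theta+r\nabla_S\Delta_S^{-1}(E-\overline E)
\]
is continuous, supported in $\mathcal A'$ and satisfies $\dv F=E$. By Step~2, the field $F$, its first space derivatives and the first two space derivatives of $\chi v+\beta\sigma$ are bounded on $\mathcal A$ by $N^C\vartheta$.

It follows from \eqref{theta}, \eqref{Wbounds} and \eqref{small} that $D_2=\Theta(F,\nabla w)$ is continuous, supported in $\{s\ge\delta\}\times\mathcal A'$ and satisfies
\[
|D_2|+|\nabla D_2|\le N^Ce^{-cN^5}\le\min\{1,\eps/2\}.
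\]
So $D=D_1+D_2$ has the properties in (a). Both $D$ and $w$ vanish for $s\le s_0/2$ and for $r\ge2L$.

It remains to check the equation. For $s<\delta$ we have $w=\zeta W$ and $A+D=I+D_1$, so it is \eqref{launch}. For $s>\delta/2$ we have $\zeta=1$, and we distinguish three overlapping regions.
\begin{itemize}
\item For $r<r_1+1/4$ we have $w=W+v$ and $D=0$. Here $W$ solves the heat equation, and \eqref{v} gives $\partial_sw-\dv(A\nabla w)=\ph$.
\item In the interior of $\mathcal A$ we have $A+D=I+D_2$ and $\partial_sw-\Delta w=E=\dv(D_2\nabla w)$.
\item For $r>r_1+3/4$ we have $w=W$ and $A+D=K$.
\end{itemize}
This proves (b).
\end{proof}

We now apply the lemma infinitely often. Each step leaves the coefficients unchanged on the supports of the earlier adjoint solutions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1/2$. Take a countable subset of $C_c^\infty((0,1)\times\R^n)$ which separates locally integrable functions. Arrange it in a sequence $(\ph_j)_{j\ge1}$ in which each element occurs infinitely often. Let $A_0=I$.

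Suppose that $D_i$ and $w_i$ have been chosen for $i<j$, and let $A_{j-1}=I+\sum_{i<j}D_i$. Choose $Q_j=[0,T_j]\times\overline{B_{R_j}}$ with $T_j<1$ and $R_j\ge1$ such that $Q_j$ contains the supports of these $D_i$ and $w_i$ and such that $\ph_j\in C_c^\infty((0,T_j)\times B_{R_j})$. Apply Lemma~\ref{lem:main} to $A_{j-1}$, $Q_j$ and $\ph_j$ with $\kappa=1$ and with $\eps_j=2^{-j}\eps$ in place of $\eps$. This gives $D_j$, $w_j$ and $\psi_j$.

The series $A=I+\sum_jD_j$ converges uniformly. Hence, $A$ is continuous, $|A-I|\le\eps$ and $A\to I$ at infinity. The supports of the $D_j$ are pairwise disjoint, so at most two terms contribute to $A(t,x)-A(t,y)$. This gives the modulus of continuity $2C_0\omega$.

On the support of $w_j$ we have $A=A_j$. Thus, $-\partial_tw_j-\dv(A\nabla w_j)=\ph_j+\psi_j$. If $u$ is a null solution in $\R^n$, then \eqref{dual} yields
\[
\Big|\int_0^1\!\!\int_{\R^n}u\ph_j\Big|=\Big|\int_0^1\!\!\int_{B_1}u\psi_j\Big|\le\eps_j\int_0^1\!\!\int_{B_1}|u|.
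\]
The last integral is finite and does not depend on $j$. We let $j\to\infty$ along the indices for which $\ph_j$ equals a given element of our subset. It follows that $u$ annihilates all these elements, so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We run the same induction with two changes. Firstly, in step $j$ we take $\kappa=j$ and $\eps_j\le2^{-j}\eps$ so small that $\eps_j|B_j|^{1/2}e^{f(j)/2}\le1/j$. Secondly, before passing to the next step, we replace $D_j$ by a mollification $\widetilde D_j$. We take it so fine that $\widetilde D_j$ has compact support in $[0,1)\times\R^n$, vanishes near $Q_j$ and for $|x|<j/5$, and satisfies
\[
\|\widetilde D_j-D_j\|_\infty\|\nabla w_j\|_2\,e^{f(\varrho_j+1)/2}\le1/j.
\]
Here $\varrho_j$ is such that $w_j$ is supported in $[0,1)\times B_{\varrho_j}$. The sum $A=I+\sum_j\widetilde D_j$ is locally finite on $[0,1]\times\R^n$ and hence smooth. Testing a null solution $u$ with $w_j$ gives
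\[
\int_0^1\!\!\int_{\R^n}u(\ph_j+\psi_j)=-\int_0^1\!\!\int_{\R^n}(\widetilde D_j-D_j)\nabla w_j\cdot\nabla u.
\]
By the growth condition and \eqref{cacc} we get $|\iint u\ph_j|\le C/j$, and we conclude as before.
\end{proof}

\section{Loops}

In this section we prove Theorem~\ref{thm:graph}. The graph is a chain of loops, each of which consists of two branches. The long branch delays a signal by $k$ additional steps, but it carries $\Lambda^k$ geodesics, while the short branch carries only one. The two signals $g_1,g_2$ which arrive at the base of the loop are therefore essentially related by $\partial_t^kg_1=\Lambda^kg_2$. We show that under this relation both can be of moderate size only if they are negligible up to a time of order $k/\Lambda$.

\begin{definition}[Loop]
A \emph{branch} of length $h$ from a vertex $p$ to a vertex $q$ consists of disjoint finite sets $V_1,\dots,V_h$ of new vertices. With $V_0=\{p\}$ and $V_{h+1}=\{q\}$, each vertex of $V_i$ is joined to each vertex of $V_{i+1}$.

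Let $k,\ell\ge1$ be integers and $\Lambda=2^\ell$. The \emph{$(k,\ell)$-loop} from $p$ to $q$ consists of two branches. The first has length $h_1=2k\ell+1$, and its levels have the sizes $1,2,1,\dots,2,1$. The second has length $h_2=h_1-k$, and all its levels have size $1$.
\end{definition}

Let $X$ be obtained from vertices $o=p_0,p_1,p_2,\dots$ by inserting a $(k_j,\ell_j)$-loop from $p_j$ to $p_{j+1}$ for every $j\ge0$. This graph is planar and its degrees are at most $4$. In particular, the restrictions of $\mathcal L$ to finite sets with Dirichlet boundary conditions have spectrum in $[0,8]$, and their heat kernels take values in $[0,1]$.

Let $u$ be a solution to the heat equation with initial value $0$. Differentiating the equation shows that $u$, extended by $0$ to negative times, is smooth in $t$. Below we assume that $u$ is defined beyond the time $T$, and we write $\|\cdot\|$ for the norm of $L^2(0,T)$.

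\begin{lemma}[Estimate for one loop]\label{lem:loop}
Fix $j$ and let $k,\Lambda,h_1$ be the parameters of the $j$-th loop. Assume that
\[
32k/\Lambda\le T\le1\qquad\text{and}\qquad\epsilon:=2^{-k}e^{18\sqrt{h_1}}\le\Lambda^{-3/2}.
\]
Let $H$ be an upper bound for $\|u(\cdot,y)\|$ for $y=p_j$ and all $y\sim p_j$. Then, for every vertex $x$ in one of the earlier loops,
\[
|u_t(x)|\le28H\Lambda^{-1/2},\qquad0\le t\le t_0:=\frac k{6\Lambda}.
\]
\end{lemma}

\begin{proof}
Write $p=p_j$, $q=p_{j+1}$ and $y(t)=u_t(q)$. For $i=1,2$ let $v_i$ solve the heat equation on the $i$-th branch with initial value $0$ and with the boundary values $0$ at $p$ and $y$ at $q$. By symmetry $v_i$ is constant on levels. Let $g_i$ be its value at the single vertex of the first level.

On the branch, $u-v_i$ is the solution with boundary values $u(\cdot,p)$ at $p$ and $0$ at $q$. Its value on the first level is the convolution of $u(\cdot,p)$ with a heat kernel. Since $T\le1$, we get
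\begin{equation}\label{gbound}
\|g_i\|\le2H.
\end{equation}

Let $Y$ be the finite set which consists of the loops $0,\dots,j$ without $q$. Let $v$ equal $v_i$ on the $i$-th branch, $y$ at $q$ and $0$ on the rest of $Y$. Then $u-v$ vanishes at $q$ and solves $(\partial_t+\mathcal L)(u-v)=(g_1+g_2)1_{\{p\}}$ on $Y$. Hence,
\begin{equation}\label{repr}
u_t(x)=\int_0^tG(t-t')(g_1+g_2)(t')\,dt',
\end{equation}
where $G$ is the Dirichlet heat kernel of $Y$ at $(x,p)$. It satisfies $0\le G\le1$ and $|G'|\le8$.

Next, we derive the relation between $g_1$ and $g_2$. On functions which are constant on levels, the Dirichlet Laplacian of a branch is a tridiagonal matrix with the entries $-\sharp V_2,\dots,-\sharp V_h$ above the diagonal. By Cramer's rule,
\[
\prod_{i=1}^{h_1}(\partial_t+\alpha_i)\,g_1=2^{k\ell}y=\Lambda^ky,\qquad\prod_{i=1}^{h_2}(\partial_t+\beta_i)\,g_2=y,
\]
with eigenvalues $\alpha_i,\beta_i\in[0,8]$. Let $\mathcal I$ denote integration from $0$, which inverts $\partial_t$ on smooth functions that vanish for $t\le0$. Eliminating $y$ gives
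\begin{equation}\label{relation}
\partial_t^k(Sg_1)=\Lambda^kg_2,\qquad S=\prod_{i=1}^{h_1}(1+\alpha_i\mathcal I)\prod_{i=1}^{h_2}(1+\beta_i\mathcal I)^{-1}.
\end{equation}
In the weighted norm $g\mapsto\|e^{-\xi t}g\|$ the operator $\mathcal I$ has norm at most $1/\xi$. For $\xi\ge16$, each factor of $S^{\pm1}$ thus has norm at most $(1-8/\xi)^{-1}\le e^{16/\xi}$. With $\xi=16\sqrt{h_1}$ we see that $S^{\pm1}$ has norm at most $e^{18\sqrt{h_1}}$ on $L^2(0,t)$ for every $t\le1$.

We use \eqref{relation} in two ways. Firstly, $g_1=\Lambda^kS^{-1}\mathcal I^kg_2$ and $(\Lambda t_0)^k/k!\le(e/6)^k\le2^{-k}$. Therefore,
\begin{equation}\label{g1}
\|g_1\|_{L^2(0,t_0)}\le\epsilon\|g_2\|.
\end{equation}

Secondly, choose a smooth function $0\le\chi\le1$ with $\chi=1$ on $(-\infty,T/2]$, $\chi=0$ on $[T,\infty)$ and $|\chi^{(i)}|\le(8k/T)^i\le(\Lambda/4)^i$ for $i\le k$. As in \cite[Section~1.4]{Hor}, it is obtained by convolving $1_{(-\infty,3T/4]}$ with $k$ centered uniform densities on intervals of length $T/(4k)$ and with one mollifier supported in $[-T/8,T/8]$. For $|\tau|\le\Lambda/4$, integration by parts gives
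\begin{equation}\label{g2}
\big|\widehat{\chi g_2}(\tau)\big|=\Lambda^{-k}\Big|\int(Sg_1)\,\partial_t^k(\chi e^{-i\tau t})\,dt\Big|\le2^{-k}\|Sg_1\|\le\epsilon\|g_1\|.
\end{equation}

Now let $t\le t_0$ and note that $t_0\le T/2$. The function $G(t-\cdot)1_{[0,t]}$ has total variation at most $10$, so its Fourier transform is bounded by $\min\{1,10/|\tau|\}$. We apply Plancherel's theorem and split the integral at $|\tau|=\Lambda/4$. By \eqref{g2},
\[
\Big|\int_0^tG(t-t')g_2(t')\,dt'\Big|\le\Lambda\epsilon\|g_1\|+12\Lambda^{-1/2}\|g_2\|.
\]
Together with \eqref{gbound}, \eqref{repr} and \eqref{g1} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $(\sigma_j)$ be a sequence which takes each of the values $2^{-i}$, $i\ge1$, infinitely often, and no others. The distance $r_j=d(o,p_j)$ depends only on the loops before the $j$-th one. We choose $\ell_j$ inductively so large that, with $\Lambda_j=2^{\ell_j}$ and $k_j=\sigma_j\Lambda_j$, the following holds.
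\begin{itemize}
\item $k_j$ is a positive integer and $\Lambda_j\ge j^2e^{f(r_j+1)}$.
\item The condition on $\epsilon$ in Lemma~\ref{lem:loop} is satisfied.
\item The length $h_2$ is at least that of the previous loop.
\end{itemize}
The second requirement can be met since $\sqrt{h_1}=o(k_j)$ as $\ell_j\to\infty$.

As $h_1\le2h_2$, the vertices of the $j$-th loop have their distance from $o$ in $[r_j,r_{j+2})$. So a sphere about $o$ meets at most two loops, and it meets each of them in at most five vertices. This gives the volume bound.

Let $u$ be a solution on $(0,T)$ as in the theorem, and let $T_1=\min\{1,T/2\}$. Pick $\sigma=2^{-i}$ with $T_1/64<\sigma\le T_1/32$. For every $j$ with $\sigma_j=\sigma$ we apply Lemma~\ref{lem:loop} on $(0,T_1)$. By \eqref{GC} we can take $H=e^{f(r_j+1)/2}$, and we get
\[
|u_t(x)|\le28/j,\qquad t\le\sigma/6,
\]
for all $x$ in the earlier loops. Letting $j\to\infty$ shows that $u_t=0$ for $t\le T_1/384$. Finally, let $t_*$ be the supremum of the times up to which $u$ vanishes. If $t_*<T$, then the same argument applies to $u_{t_*+t}$ and gives a contradiction.
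\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:exist}. Afterwards we explain why Theorem~\ref{thm:graph} is out of reach of the usual methods.

Part (a) is an approximation argument of Runge type, cf.\ Jones \cite{Jon} for the heat equation. It uses the following unique continuation theorem, see \cite{EF,KT}. Let $A$ be locally Lipschitz in $(t,x)$, let $\Omega$ be open and connected, and let $w$ solve the equation or its adjoint in $(0,1)\times\Omega$. If $w$ vanishes on $(0,1)\times\Omega'$ for some nonempty open $\Omega'\subseteq\Omega$, then $w=0$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}\,\textup{(a)}]
Let $\mathcal N_j$ be the space of null solutions in $B_j$, and let $H_j=L^2((0,1)\times B_j)$. We claim that each element of $\mathcal N_{j+1}$ can be approximated in $H_j$ by elements of $\mathcal N_{j+2}$.

Suppose that $\ph\in H_j$ is orthogonal to $\mathcal N_{j+2}$, and extend it by $0$. Let $w$ be the finite energy solution of $-\partial_tw-\dv(A\nabla w)=\ph$ with $w(1,\cdot)=0$. For a source $\eta\in L^2$ supported outside $B_{j+2}$, the finite energy solution $u$ of $\partial_tu-\dv(A\nabla u)=\eta$ with initial value $0$ belongs to $\mathcal N_{j+2}$. Hence, $\iint w\eta=\iint u\ph=0$. So $w$ vanishes outside $B_{j+2}$, and by unique continuation it vanishes outside $\overline{B_j}$. By \eqref{dual}, $\ph$ is orthogonal to $\mathcal N_{j+1}$, which proves the claim.

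A nonzero source $\eta\ge0$ outside $B_2$ produces, by the Harnack inequality, an element $u_1\in\mathcal N_2$ which is nonzero in $H_1$. We normalize it to have norm $1$ there. Choose $u_{j+1}\in\mathcal N_{j+2}$ with $\|u_{j+1}-u_j\|_{H_j}\le2^{-j-1}$. By \eqref{cacc} this sequence converges to a null solution in $\R^n$, whose norm in $H_1$ is at least $1/2$.
\end{proof}

Part (b) concerns a row-finite system of ordinary differential equations, see \cite{LS} for the general theory. We include a short algebraic proof.

\begin{proof}[Proof of Theorem~\ref{thm:exist}\,\textup{(b)}]
We make the space $C_c(X)$ of finitely supported functions a module over $\R[\lambda]$ by letting $\lambda$ act as $-\mathcal L$. The function $\mathcal L^k1_{\{o\}}$ is supported in the ball of radius $k$ and is nonzero on the sphere of radius $k$. Hence, no nonzero polynomial annihilates $1_{\{o\}}$.

Let $\mathcal E$ be the space of smooth functions on $\R$ which vanish on $(-\infty,0]$. Every nonzero polynomial in $\partial_t$ is bijective on $\mathcal E$. So $\mathcal E$ is a vector space over the field $\R(\lambda)$, with $\lambda$ acting as $\partial_t$. The image of $1_{\{o\}}$ in the vector space $\R(\lambda)\otimes_{\R[\lambda]}C_c(X)$ is nonzero. Consequently, there is an $\R[\lambda]$-linear map $\Psi:C_c(X)\to\mathcal E$ with $\Psi(1_{\{o\}})\ne0$. For $u(\cdot,x)=\Psi(1_{\{x\}})$ we obtain
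\[
\partial_tu(\cdot,x)=-\Psi(\mathcal L1_{\{x\}})=-\mathcal Lu(\cdot,x).\qedhere
\]
\end{proof}

Finally, Theorem~\ref{thm:graph} fails for subsolutions. Let $X$ be any infinite connected graph with degrees at most $4$, and let $o=x_0,x_1,\dots$ be a geodesic ray. Put
\[
u_t(x_i)=e^{-4t}c_i(t-t_i)_+^2,\qquad t_i=\frac1{i+1},\qquad c_i=2^{-i}\,i!\,(i+1)!,
\]
and let $u=0$ off the ray. Since $c_{i+1}=c_i/(2(t_i-t_{i+1}))$, we have
\[
2c_i(t-t_i)_+\le c_{i+1}(t-t_{i+1})_+^2.
\]
Hence, $\partial_tu+\mathcal Lu\le0$. This subsolution is nonnegative and nonzero, it has initial value $0$, and it satisfies \eqref{GC} with $f(r)=4r\log(1+r)+O(1+r)$. So for subsolutions the order $r\log r$ cannot be exceeded on any such graph. In particular, no argument which applies to subsolutions as well, such as an energy estimate with nonnegative test functions or a comparison principle, can yield the uniqueness classes of Theorem~\ref{thm:graph}.

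\end{document}
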